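\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand*\re{\mathbb{R}}
\newcommand*\B{\mathcal{B}_1}
\newcommand*\E{\mathcal{E}}
\newcommand*\W{W^{1,2}_0}

\begin{document}

\title{Uniqueness and Multiplicity of Extremal Functions for the Singular Moser-Trudinger Inequality in 2 Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Csat\'o and Roy, the supremum
$$
 \sup_{\substack{u\in\W(\Omega)\\ \|\nabla u\|_{L^2}\le1}}\int_\Omega\frac{e^{\alpha u^2}-1}{|x|^\beta},
 \qquad \frac{\alpha}{4\pi}+\frac\beta2=1,
$$
is attained on smooth bounded planar domains. We study the number of positive extremals. For $\beta$ above a universal constant $\beta_0<2$, the extremal is unique and quadratically stable on every bounded simply connected domain whose conformal radius is maximal at the origin. This follows from a spectral criterion for uniqueness whose constant is sharp: moving the singular point produces two extremals, even on a disk. We also show that for every $\beta\in(0,2)$ there are smooth, uniformly convex domains with arbitrarily many positive extremals.
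\end{abstract}

\section{Introduction}

Let $\Omega\subset\re^2$ be a bounded domain, let $\beta\in[0,2)$, and put $a=1-\beta/2$. The inequality of Moser \cite{Moser}, extended to $\beta>0$ by Adimurthi and Sandeep \cite{AS}, says that for $0<\alpha\le4\pi a$ the functional
$$
 F(u)=\int\frac{e^{\alpha u^2}-1}{|x|^\beta}\,dx
$$
has a finite supremum $F^{\sup}_\Omega$ on $\B(\Omega)=\{u\in\W(\Omega):\|\nabla u\|_{L^2}\le1\}$. Existence of extremals is due to Carleson and Chang \cite{CC} for the disk and to Flucher \cite{Flucher} for general domains when $\beta=0$, and to Csat\'o and Roy \cite{CR} when $\beta>0$.

The next question is how many extremals there are. Uniqueness on the ball was conjectured in \cite{AKG,CLXZ} and has been proved only recently: by Li and Sun \cite{LS} on the disk, by Guo and Liu \cite{GL} on the disk with a singularity at its center, and by Guo \cite{Guo} on balls of higher dimension. The whole plane is treated in \cite{CZZ}. All these results concern radially symmetric problems. For the Sobolev embedding the shape of the domain is known to matter. Positive solutions of the Lane-Emden equation need not be unique on nonconvex domains \cite{Dancer}. On convex planar domains the extremal is unique \cite{Lin}, and so is the positive solution \cite{BCDT,CLPZZ}.

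We show that for the singular Moser-Trudinger inequality convexity is neither necessary nor sufficient for uniqueness. For strong singularities we identify the quantity which takes its place. Suppose that $0\in\Omega$ and set
$$
 d_\Omega=\operatorname{dist}(0,\partial\Omega),\qquad
 \Lambda_\beta(\Omega)=\inf_{u\in\W(\Omega)\setminus\{0\}}\frac{\int|\nabla u|^2}{\int u^2|x|^{-\beta}},\qquad
 \ell_\beta(\Omega)=\frac{(2-\beta)^2}{d_\Omega^{\,2-\beta}\,\Lambda_\beta(\Omega)}.
$$
We compare $\ell_\beta(\Omega)$ with the Moser constant of the unit disk,
$$
 M=\frac1\pi\sup_{v\in\B(B_1)}\int_{B_1}\big(e^{4\pi v^2}-1\big)=3.40273\ldots
$$
The numerical value is from \cite{LS}. We only need $M>e$, which is proved in \cite{CC}. We call a bounded domain $\Omega\ni0$ \emph{admissible} if every circle $\partial B_r$ with $r\ge d_\Omega e^{1/\sqrt a}$ meets $\re^2\setminus\Omega$. Simply connected domains are admissible for all $\beta$, and any fixed domain is admissible for $\beta$ close to $2$.

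\begin{theorem}\label{thm:main}
For every $\delta>0$ there are $\beta_0<2$ and $c>0$, depending only on $\delta$, with the following property. Let $\beta\in[\beta_0,2)$ and $\alpha=4\pi a$, and let $\Omega$ be an admissible domain with
$$
 \ell_\beta(\Omega)\le M-\delta .
$$
Then there is exactly one positive extremal $u$, and
\begin{equation}\label{eq:stab}
 1-\frac{F(v)}{F^{\sup}_\Omega}\ \ge\ c\,\min_\pm\|\nabla(v\mp u)\|_{L^2}^2\qquad\text{for all }v\in\B(\Omega).
\end{equation}
\end{theorem}

No symmetry or boundary regularity is assumed. The hypothesis is easy to verify.

\begin{corollary}\label{cor}
Let $\alpha=4\pi a$.

(i) On every bounded domain containing $0$, the positive extremal is unique for all $\beta$ close enough to $2$.

(ii) There is an absolute constant $\beta_0<2$ such that, for $\beta\in[\beta_0,2)$, the positive extremal is unique on every bounded simply connected domain $\Omega\ni0$ whose inradius $\varrho_\Omega$ satisfies
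\begin{equation}\label{eq:geom}
 \Big(\frac{\varrho_\Omega}{d_\Omega}\Big)^{2-\beta}\le\frac1{64\,(2-\beta)^2}.
\end{equation}
This includes all bounded simply connected domains whose conformal radius is maximal at $0$, and all bounded convex domains with centroid $0$.
\end{corollary}

The constant $M$ in Theorem \ref{thm:main} is sharp, and every simply connected shape shows it.

\begin{theorem}\label{thm:two}
Let $D$ be a bounded simply connected domain, for instance a disk, and let $\delta>0$. If $\beta$ is close enough to $2$ and $\alpha=4\pi a$, then there is $p\in D$ such that $\Omega=D-p$ satisfies $|\ell_\beta(\Omega)-M|\le\delta$ and has at least two positive extremals.
\end{theorem}

Finally, the analogue of Lin's theorem \cite{Lin} fails for every singular weight, however weak.

\begin{theorem}\label{thm:many}
Let $\beta\in(0,2)$, $0<\alpha\le4\pi a$ and $N\in\mathbb N$. There is a bounded convex domain $\Omega\ni0$, with smooth boundary of positive curvature, which has at least $N$ positive extremals.
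\end{theorem}

We do not settle uniqueness on convex domains for $\beta=0$, and our $\beta_0$ is not explicit. Theorems \ref{thm:main} and \ref{thm:two} use the theorem of Li and Sun on the disk, whose proof is computer-assisted. Theorem \ref{thm:many} is independent of it. The proofs are arranged as follows.
\smallskip

\textit{Sections \ref{sec:not} and \ref{sec:pre}.} We remove the weight by the transformation of Adimurthi and Sandeep, applied to nonradial functions as in \cite{Guo}. It multiplies the angular energy by $a^{-2}$. This surplus lets us cut off a function without increasing its energy, which is essential at the critical exponent.
\smallskip

\textit{Section \ref{sec:ball}.} We state what is needed about the disk.
\smallskip

\textit{Section \ref{sec:split}.} As $\beta\to2$, the problem splits into Moser's problem on the disk, of value $M$, and a linear eigenvalue problem, of value $\ell_\beta(\Omega)$. The error is uniform in $\Omega$. An extremal spends almost all of its energy on one of the two problems.
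\smallskip

\textit{Section \ref{sec:main}.} We prove Theorem \ref{thm:main} by the compactness scheme of Bianchi and Egnell \cite{BE}. The spaces vary and energy may be lost in the limit. The inequality $\ell_\beta(\Omega)<M$ makes the second variation coercive on the lost part as well.
\smallskip

\textit{Sections \ref{sec:two} and \ref{sec:many}.} Theorem \ref{thm:two} follows from a connectedness argument. For Theorem \ref{thm:many} we build convex domains which the weight turns into chains of $N$ almost independent chambers, and we balance the chambers by the lemma of Knaster, Kuratowski and Mazurkiewicz.

\section{Notations and Definitions}\label{sec:not}

From now on $\beta\in(0,2)$, so that $0<a<1$. A domain is a connected open set, and $B_r$ is the disk of radius $r$ centered at $0$. Functions in $\W(\Omega)$ are extended by zero. We write
$$
 g(s)=e^{4\pi s^2}-1,\qquad J(v)=\int_{\re^2}g(v).
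$$

$-$ An \emph{extremal} is a function $u\in\B(\Omega)$ with $F(u)=F_\Omega^{\sup}$. It satisfies $\|\nabla u\|_{L^2}=1$ and $-\Delta u=\lambda|x|^{-\beta}ue^{\alpha u^2}$ for some $\lambda>0$. The right hand side lies in some $L^q$ with $q>1$, so $u$ is continuous in $\Omega$. Since $|u|$ is also an extremal, it is superharmonic and therefore positive. Thus every extremal is positive or negative.
\smallskip

$-$ A sequence with $\|\nabla u_j\|_{L^2}\le1$ \emph{concentrates at $0$} if $\int_{B_r}|\nabla u_j|^2\to1$ for all $r>0$. If the supports are uniformly bounded, such a sequence tends weakly to $0$.
\smallskip

$-$ In polar coordinates $y=\rho e^{i\theta}$ define
$$
 (Tu)(\rho e^{i\theta})=\sqrt a\;u(\rho^{1/a}e^{i\theta}),\qquad
 \E(v;A)=\int_A\Big(v_\rho^2+\frac{v_\theta^2}{a^2\rho^2}\Big)dy .
$$
We put $\E(v)=\E(v;\re^2)$ and write $\E(v,w)$ for the associated bilinear form. For $v=Tu$ a change of variables gives
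\begin{equation}\label{eq:T}
 \E(v)=\int|\nabla u|^2,\qquad \int v^2=a^2\int\frac{u^2}{|x|^{\beta}},\qquad
 J(v)=a\int\frac{e^{4\pi au^2}-1}{|x|^\beta}.
\end{equation}
The same identities hold on corresponding disks and annuli. We denote by $X$ the Hilbert space $T(\W(\Omega))$ with inner product $\E$. Since $\int|\nabla v|^2\le\E(v)$ and $C_c^\infty(B_R\setminus\{0\})$ is dense in $\W(B_R)$, the map $T$ sends $\W(B_R)$ into $\W(B_{R^a})$.
\smallskip

$-$ A radius $\rho$ is \emph{blocked} if $\partial B_{\rho^{1/a}}$ meets $\re^2\setminus\Omega$. For $v\in X$ and almost every blocked $\rho$,
\begin{equation}\label{eq:circle}
 \int_0^{2\pi}v^2\,d\theta\le4\int_0^{2\pi}v_\theta^2\,d\theta .
\end{equation}
Indeed, for $u\in C_c^\infty(\Omega)$ this is the Poincar\'e inequality on an interval of length $2\pi$ with zero end values. The general case follows by density.
\smallskip

$-$ We use the inequality of Adachi and Tanaka \cite{AT}: for $0<\kappa<4\pi$,
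\begin{equation}\label{eq:AT}
 \int_{\re^2}\big(e^{\kappa w^2}-1\big)\le C_\kappa\int_{\re^2}w^2
 \qquad\text{if }w\in W^{1,2}(\re^2),\ \|\nabla w\|_{L^2}\le1.
\end{equation}
We also use the following inequality, obtained by comparing power series:
\begin{equation}\label{eq:series}
 e^{Es}-1\le E^2(e^s-1)+E(1-E)s\qquad\text{for }s\ge0,\ 0\le E\le1 .
\end{equation}

\section{Some Preliminary Results}\label{sec:pre}

In this section $\beta$ and $\alpha\le4\pi a$ are fixed. We write $\Omega_j\to\Omega$ if the following three conditions hold: all the domains lie in one disk; every compact subset of $\Omega$ lies in $\Omega_j$ for large $j$; and every weak limit point of functions $u_j\in\B(\Omega_j)$ belongs to $\W(\Omega)$. This is the case for a constant sequence, for convergent translates of one domain, and for convex domains converging to a convex domain in the Hausdorff distance.

\begin{lemma}\label{lem:closed}
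Let $\Omega_j\to\Omega$ and $u_j\in\B(\Omega_j)$ with $F^{\sup}_{\Omega_j}-F(u_j)\to0$. If no subsequence concentrates at $0$, then a subsequence converges strongly in $W^{1,2}$ to an extremal of $\Omega$.
\end{lemma}

\begin{proof}
We may assume that $u_j\rightharpoonup u\in\B(\Omega)$. We apply the concentration-compactness alternative of \cite[Section 3]{CR} in a disk containing all the domains. It states that, along a subsequence, either $F(u_j)\to F(u)$ or $u_j$ concentrates at a point. It is also shown there that concentration at a point other than $0$ gives $F(u_j)\to0=F(u)$. Hence $F(u_j)\to F(u)$.

For $\varphi\in C_c^\infty(\Omega)\cap\B(\Omega)$ we get $F(\varphi)\le\liminf F^{\sup}_{\Omega_j}=F(u)$. By density and Fatou's lemma, $u$ is an extremal. In particular $\|\nabla u\|_{L^2}=1$, so the convergence is strong.
\end{proof}

\begin{lemma}[cutting off]\label{lem:cut}
Let $\zeta\in C^2(\re;[0,1])$, and suppose that $\zeta'$ is supported in a compact interval on which all radii $e^s$ are blocked. Put $k=\max|\zeta''|$, $\chi(y)=\zeta(\log|y|)$ and $A=\{\chi\ne0\}$. Then for $v\in X$:

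(a) $\E(\chi v)\le(1+4ka^2)\,\E(v;A)$;

(b) $\int|\nabla(\chi v)|^2\le\E(v;A)$, provided that $1+4k\le a^{-2}$.
\end{lemma}

\begin{proof}
With $s=\log\rho$ we have $\E(v)=\iint(v_s^2+a^{-2}v_\theta^2)\,ds\,d\theta$. Integration by parts and \eqref{eq:circle} give
$$
 \iint(\zeta v)_s^2=\iint\big(\zeta^2v_s^2-\zeta\zeta''v^2\big)\le\iint_A\big(v_s^2+4k\,v_\theta^2\big).
$$
Adding $a^{-2}\iint\zeta^2v_\theta^2$ gives (a), and adding $\iint\zeta^2v_\theta^2$ gives (b).
\end{proof}

\begin{corollary}\label{cor:origin}
Suppose that $\partial B_{r'}$ meets $\re^2\setminus\Omega$ for every $r'\ge r$. Then
$$
 \int_{B_r}\frac{e^{\alpha u^2}-1}{|x|^\beta}\le C_\beta\,r^{2a}\qquad\text{for all }u\in\B(\Omega).
$$
\end{corollary}

\begin{proof}
Let $\zeta$ decrease from $1$ to $0$ on $[a\log r,a\log r+b]$, where $b=b(a)$ is so large that $1+4k\le a^{-2}$. By Lemma \ref{lem:cut} (b), $\chi\,Tu\in\B(B_{r^ae^b})$. By \eqref{eq:T} the integral is at most $a^{-1}\pi M r^{2a}e^{2b}$.
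\end{proof}

\section{The Case $\Omega=B_1$}\label{sec:ball}

The following is Theorem C of \cite{LS}, in our notation.

\begin{theorem}[Li-Sun]\label{thm:LS}
The maximizers of $J$ on $\B(B_1)$ are $\pm U$, where $U$ is positive and radial. Put $m=4\pi\int U^2e^{4\pi U^2}$. There is $c_*\in(0,m)$ such that
\begin{equation}\label{eq:LS1}
 \pi M-J(w)\ge c_*\min_\pm\|\nabla(w\mp U)\|_{L^2}^2\qquad\text{for }w\in\B(B_1),
\end{equation}
and such that, for all $\phi\in\W(B_1)$ with $\int\nabla\phi\cdot\nabla U=0$,
\begin{equation}\label{eq:LS2}
 \frac12\int g''(U)\,\phi^2\le(m-c_*)\int|\nabla\phi|^2 .
\end{equation}
\end{theorem}

Since $se^s>e^s-1$ for $s>0$, we have
\begin{equation}\label{eq:m}
 m>\pi M .
\end{equation}
We recall that the first Dirichlet eigenvalue of $B_1$ is larger than $5$.

\begin{lemma}\label{lem:disk}
If $w\in\W(B_1)$ and $\int|\nabla w|^2\le E\le1$, then $J(w)\le\pi\big[EM-E(1-E)\big]$.
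\end{lemma}

\begin{proof}
Write $w=\sqrt E\,z$ with $z\in\B(B_1)$. Then $4\pi\int z^2\le\pi$, and \eqref{eq:series} gives
$$
 J(w)\le\pi\big[E^2M+E(1-E)\big]=\pi\big[EM-(M-1)E(1-E)\big].
$$
It remains to use $M>2$.
\end{proof}

\section{Domain to Ball Construction}\label{sec:split}

In Sections \ref{sec:split}--\ref{sec:two} we take $\alpha=4\pi a$, we assume that $a$ is smaller than a suitable absolute constant, and $C$ denotes absolute constants. Let $\Omega$ be admissible. A dilation multiplies $F$ by a constant, and it preserves admissibility and the number $\ell=\ell_\beta(\Omega)$. We therefore normalize $d_\Omega=1$ whenever we work in $X$.

With this normalization $U\in X$ and $\E(U)=1$. By \eqref{eq:T}, the extremals correspond to the maximizers of $J$ on $\{v\in X:\E(v)\le1\}$, and $\pi\ell$ is the best constant in
\begin{equation}\label{eq:ell}
 4\pi\int v^2\le\pi\ell\,\E(v),\qquad v\in X .
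\end{equation}
Testing with $U$, and using $g(s)\ge4\pi s^2$, we obtain
\begin{equation}\label{eq:lower}
 \sup_{\E(v)\le1}J(v)\ge\pi\max\{M,\ell\}.
\end{equation}

Put $\rho_j=e^{j\sqrt a}$ for $j=1,2,3$. Admissibility says that all radii $\rho\ge\rho_1$ are blocked. Choose a cutoff $\chi$ as in Lemma \ref{lem:cut}, equal to $1$ for $\rho\le\rho_1$ and to $0$ for $\rho\ge\rho_2$, with $k\le C/a$. For $v\in X$ define
$$
 \hat v(y)=(\chi v)(\rho_2y),\qquad E(v)=\E(v;B_{\rho_2}).
$$
For small $a$ we have $1+4k\le a^{-2}$, so Lemma \ref{lem:cut} (b) gives
\begin{equation}\label{eq:hat}
 \hat v\in\W(B_1),\qquad\int|\nabla\hat v|^2\le E(v).
\end{equation}
Since $U$ is radial and supported in $\overline{B_1}$, we have $\E(v,U)=\int\nabla\hat v\cdot\nabla[U(\rho_2\,\cdot)]$. Therefore, uniformly in $\Omega$ and in $v$ with $\E(v)\le1$,
\begin{equation}\label{eq:pair}
 \E(v,U)=\int\nabla\hat v\cdot\nabla U+o(1)\qquad\text{as }a\to0 .
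\end{equation}

The main result of this section is the following.

\begin{proposition}\label{prop:split}
Let $v\in X$ with $\E(v)\le1$, and put $E=E(v)$. Then
\begin{align}
 J(v)&\le J(\hat v)+\pi\ell(1-E)+C\sqrt a\,(1+\ell)\label{eq:split1}\\
 &\le\pi\big[EM+(1-E)\ell-E(1-E)\big]+C\sqrt a\,(1+\ell).\label{eq:split2}
\end{align}
In particular, uniformly over all admissible domains,
$$
 F_\Omega^{\sup}=\frac{2\pi\,d_\Omega^{\,2-\beta}}{2-\beta}\,\max\{M,\ell_\beta(\Omega)\}\,\Big(1+O\big(\sqrt{2-\beta}\,\big)\Big).
$$
\end{proposition}

The proof rests on the next lemma, which says that the problem is almost linear outside $B_{\rho_1}$.

\begin{lemma}\label{lem:outer}
If $v,\phi\in X$ with $\E(v)\le1$ and $\E(\phi)\le1$, then
$$
 4\pi\int_{\{\rho>\rho_1\}}e^{12\pi v^2}\phi^2\le\pi\ell\,\big(1-E(\phi)\big)+Ca(1+\ell).
$$
\end{lemma}

\begin{proof}
\textit{Step 1.} By \eqref{eq:circle}, $\int_{\{\rho_1<\rho<\rho_3\}}\phi^2\le Ca^2$. Let $\tilde\chi$ be a cutoff equal to $0$ for $\rho\le\rho_2$ and to $1$ for $\rho\ge\rho_3$, with $k\le C/a$. By \eqref{eq:ell} and Lemma \ref{lem:cut} (a),
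$$
 4\pi\int_{\{\rho>\rho_3\}}\phi^2\le\pi\ell\,\E(\tilde\chi\phi)\le\pi\ell\,(1+Ca)\big(1-E(\phi)\big).
$$
It remains to show that
\begin{equation}\label{eq:rest}
 \int_{\{\rho>\rho_1\}}\big(e^{12\pi v^2}-1\big)\phi^2\le Ca\,\ell .
\end{equation}

\textit{Step 2.} Write $v=Tu$ and $\phi=T\psi$. For $j\ge0$ let $R_j=2^je^{1/\sqrt a}$, and on the annulus $A=\{1<|x|<2\}$ put $u_j=u(R_j\,\cdot)$ and $\psi_j=\psi(R_j\,\cdot)$. By \eqref{eq:circle}, these functions have $W^{1,2}(A)$ norm at most $C$.

Fix an extension operator from $A$ to $\re^2$ which is bounded both in $L^2$ and in $W^{1,2}$. Then \eqref{eq:AT} and the Gagliardo-Nirenberg inequality give, for an absolute constant $c_0>0$,
$$
 \int_A\big(e^{c_0u_j^2}-1\big)\le C\|u_j\|_{L^2(A)}^2,\qquad \|\psi_j\|^2_{L^4(A)}\le C\|\psi_j\|_{L^2(A)}.
$$
If $24\pi a\le c_0$ and $s\ge0$, then by convexity
$$
 \big(e^{12\pi as}-1\big)^2\le Ca^2\big(e^{c_0s/2}-1\big)^2\le Ca^2\big(e^{c_0s}-1\big).
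$$
The Cauchy-Schwarz inequality therefore yields
$$
 \int_A\big(e^{12\pi au_j^2}-1\big)\psi_j^2\le Ca\,\|u_j\|_{L^2(A)}\|\psi_j\|_{L^2(A)}.
$$

\textit{Step 3.} We have $\sum_jR_j^{2a}\|u_j\|^2_{L^2(A)}\le4\int u^2|x|^{-\beta}\le4/\Lambda_\beta(\Omega)$, and likewise for $\psi$. Hence the left hand side of \eqref{eq:rest} equals
$$
 a^2\int_{\{|x|>R_0\}}\frac{(e^{12\pi au^2}-1)\psi^2}{|x|^\beta}
 \le Ca^3\sum_jR_j^{2a}\|u_j\|_{L^2(A)}\|\psi_j\|_{L^2(A)}\le\frac{Ca^3}{\Lambda_\beta(\Omega)}.
$$
Since $\ell=4a^2/\Lambda_\beta(\Omega)$, this proves \eqref{eq:rest}.
\end{proof}

\begin{proof}[Proof (Proposition \ref{prop:split})]
By \eqref{eq:hat} we have $J(\hat v)\le\pi M$, so
$$
 \int_{B_{\rho_1}}g(v)\le\rho_2^2\,J(\hat v)\le J(\hat v)+C\sqrt a .
$$
Outside $B_{\rho_1}$ we use $g(v)\le4\pi e^{12\pi v^2}v^2$ and Lemma \ref{lem:outer} with $\phi=v$. This gives \eqref{eq:split1}, and \eqref{eq:split2} follows from Lemma \ref{lem:disk}. The formula for $F_\Omega^{\sup}$ follows from \eqref{eq:split2}, \eqref{eq:lower} and \eqref{eq:T}.
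\end{proof}

For a sequence of exponents $a_n$ and domains $\Omega_n$, the symbols $\E$, $E$ and $\hat v$ always refer to the $n$-th problem.

\begin{lemma}\label{lem:limit}
Let $a_n\to0$, and let $\Omega_n$ be admissible with $d_{\Omega_n}=1$ and $\ell_n\le M+1$. Suppose that $v_n\in X_n$, $\E(v_n)\le1$ and $J(v_n)\ge\pi\max\{M,\ell_n\}-o(1)$. Then $E_n=E(v_n)$ satisfies
\begin{equation}\label{eq:dich}
 E_n(1-E_n)+(1-E_n)(M-\ell_n)_++E_n(\ell_n-M)_+\to0 .
\end{equation}
If $E_n\to1$, then after changing the signs of some $v_n$ we have $\hat v_n\to U$ in $\W(B_1)$ and $\E(v_n-U)\to0$.
\end{lemma}

\begin{proof}
The expression in \eqref{eq:dich} equals $\max\{M,\ell_n\}$ minus the bracket in \eqref{eq:split2}, so it tends to $0$. If $E_n\to1$, then \eqref{eq:split1} gives $J(\hat v_n)\to\pi M$. By \eqref{eq:LS1}, $\hat v_n\to U$ after a change of signs. By \eqref{eq:pair}, $\E(v_n-U)\le2-2\E(v_n,U)\to0$.
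\end{proof}

For $d>0$ let $U_d(x)=(T^{-1}U)(x/d)$. This function has unit energy, is supported in $\overline{B_d}$, and depends continuously on $d$ in $W^{1,2}$. With $d=d_\Omega$, we say that $u\in\B(\Omega)$ is of
$$
 \text{\emph{inner type} if }\ \Big|\int\nabla u\cdot\nabla U_d\Big|\ge\frac34,\qquad
 \text{\emph{outer type} if }\ \int_{B_d}|\nabla u|^2\le\frac14 .
$$
By the Cauchy-Schwarz inequality, no function is of both types.

\begin{proposition}\label{prop:types}
Let $\delta\in(0,1]$. If $a$ is small enough, depending only on $\delta$, then the following holds for admissible domains with $\ell_\beta\le M+1$.

(a) Every $u\in\B(\Omega)$ with $F(u)\ge(1-a)F_\Omega^{\sup}$ is of inner or of outer type. It is of inner type if $\ell_\beta(\Omega)\le M-\delta$, and of outer type if $\ell_\beta(\Omega)\ge M+\delta$.

(b) $\Omega$ has an extremal.

(c) If $\Omega_j\to\Omega$, $d_{\Omega_j}\to d_\Omega$, and every $\Omega_j$ has an extremal of a given type, then so does $\Omega$.
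\end{proposition}

\begin{proof}
If (a) failed along a sequence $a_n\to0$, then by \eqref{eq:lower} Lemma \ref{lem:limit} would apply to the counterexamples. By \eqref{eq:dich}, along a subsequence $E_n\to0$ or $E_n\to1$. In the first case the functions are eventually of outer type, and $\ell_n>M-\delta$ for large $n$. In the second case they are eventually of inner type, and $\ell_n<M+\delta$ for large $n$. Both cases are contradictions.

Now fix $a$, and let $d_{\Omega_j}\to d_\Omega>0$. A sequence of outer type cannot concentrate at $0$. Neither can a sequence of inner type, because its weak limits are not zero. Both types are preserved under strong convergence. Thus Lemma \ref{lem:closed} gives (c). Applied to a maximizing sequence on $\Omega$, and combined with (a), it gives (b).
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

\begin{proof}[Proof (Theorem \ref{thm:main})]
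Extremals exist by Proposition \ref{prop:types}. It suffices to prove \eqref{eq:stab} for every extremal $u$, since uniqueness follows by taking for $v$ a second extremal. By Proposition \ref{prop:split}, the supremum of $J$ is uniformly bounded. If the assertion fails, there are therefore $a_n\to0$, admissible domains $\Omega_n$ with $d_{\Omega_n}=1$ and $\ell_n\le M-\delta$, maximizers $w_n\in X_n$, and functions $v_n\in X_n$ with $\E(v_n)\le1$, such that
\begin{equation}\label{eq:contra}
 0\le J(w_n)-J(v_n)<\frac1n\min_\pm\E(v_n\mp w_n).
\end{equation}

\textit{Step 1.} Lemma \ref{lem:limit} applies to both sequences, and \eqref{eq:dich} forces $E(v_n)\to1$ and $E(w_n)\to1$. After changing signs,
\begin{equation}\label{eq:conv}
 \hat v_n\to U,\quad\hat w_n\to U\quad\text{in }\W(B_1),\qquad\E(v_n-U)+\E(w_n-U)\to0 .
\end{equation}
Write $v_n=w_n+\tau_n\phi_n$ with $\E(\phi_n)=1$ and $\tau_n\ge0$. Then $\tau_n>0$ by \eqref{eq:contra}, and $\tau_n\to0$. Put $\sigma_n=1-\E(v_n)\ge0$. As $\E(w_n)=1$,
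\begin{equation}\label{eq:constraint}
 2\tau_n\,\E(w_n,\phi_n)=-(\sigma_n+\tau_n^2).
\end{equation}
The Euler-Lagrange equation of $w_n$ gives
$$
 \int g'(w_n)\phi_n=2m_n\,\E(w_n,\phi_n),\qquad m_n=4\pi\int w_n^2e^{4\pi w_n^2}.
$$
Since $w_n\to U$ in $L^2(B_1)$, Fatou's lemma shows that $\liminf m_n\ge m$. By Taylor's formula, \eqref{eq:constraint} and \eqref{eq:contra},
\begin{equation}\label{eq:taylor}
 m_n\Big(1+\frac{\sigma_n}{\tau_n^2}\Big)-\int V_n\phi_n^2=\frac{J(w_n)-J(v_n)}{\tau_n^2}<\frac1n ,
\end{equation}
where $V_n=\int_0^1(1-s)\,g''\big((1-s)w_n+sv_n\big)\,ds$.
\smallskip

\textit{Step 2.} By \eqref{eq:hat}, along a subsequence,
$$
 E(\phi_n)\to E\in[0,1],\qquad\hat\phi_n\rightharpoonup\phi\ \text{ in }\W(B_1),\qquad\int|\nabla\phi|^2\le E .
$$
Define $\hat V_n$ like $V_n$, with $\hat w_n,\hat v_n$ in place of $w_n,v_n$. We have $\hat v_n^2\le2U^2+2(\hat v_n-U)^2$. So \eqref{eq:conv} and Moser's inequality show that $e^{b\hat v_n^2}$ is bounded in $L^1(B_1)$ for every $b>0$, and the same holds for $\hat w_n$. By Vitali's theorem, $\hat V_n\to\frac12g''(U)$ in $L^2(B_1)$. Also $\hat\phi_n\to\phi$ in $L^4(B_1)$. Hence
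$$
 \int_{B_{\rho_1}}V_n\phi_n^2\le\rho_2^2\int_{B_1}\hat V_n\hat\phi_n^2\to\frac12\int g''(U)\phi^2 .
$$
Outside $B_{\rho_1}$ we use
$$
 \tfrac12g''(t)=4\pi(1+8\pi t^2)e^{4\pi t^2}\le4\pi e^{12\pi t^2}
$$
and apply Lemma \ref{lem:outer} to $(1-s)w_n+sv_n$ and $\phi_n$. Altogether,
\begin{equation}\label{eq:limsup}
 \limsup_{n\to\infty}\int V_n\phi_n^2\le\frac12\int g''(U)\phi^2+\pi(M-\delta)(1-E).
\end{equation}

\textit{Step 3.} By \eqref{eq:taylor} and \eqref{eq:limsup}, $\sigma_n/\tau_n^2$ is bounded. Then \eqref{eq:constraint} gives $\E(w_n,\phi_n)\to0$. By \eqref{eq:conv} and \eqref{eq:pair} it follows that $\int\nabla\phi\cdot\nabla U=0$, so \eqref{eq:LS2} applies to $\phi$. Passing to the limit in \eqref{eq:taylor}, we obtain
$$
 m\le(m-c_*)E+\pi(M-\delta)(1-E).
$$
By \eqref{eq:m}, the right hand side is a convex combination of two numbers smaller than $m$. This is a contradiction.
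\end{proof}

\begin{proof}[Proof (Corollary \ref{cor})]
As $M>e$, it suffices to show that $\ell\le2$. Normalize $d_\Omega=1$, and let $v=Tu$ with $\E(v)\le1$.

(i) If $\Omega\subset B_R$, then $v\in\B(B_{R^a})$. Hence $\ell\le\frac45R^{2a}\le1$ for small $a$.

(ii) By \eqref{eq:hat}, $4\pi\int_{B_1}v^2\le4\pi\rho_2^2\int\hat v^2\le\pi$ for small $a$. Let $\mathrm d(x)=\operatorname{dist}(x,\partial\Omega)$. For $x\in\Omega$ with $|x|\ge1$ we have $\mathrm d(x)\le\min\{\varrho_\Omega,2|x|\}$, and so $|x|^{2a-2}\le4\varrho_\Omega^{2a}\,\mathrm d(x)^{-2}$. On simply connected domains $\int u^2\mathrm d^{-2}\le16\int|\nabla u|^2$, by Ancona \cite{Ancona}. With \eqref{eq:T} this gives
$$
 4\pi\int_{\{\rho>1\}}v^2\le256\,\pi a^2\varrho_\Omega^{2a}.
$$
Thus $\ell\le1+64(2-\beta)^2\varrho_\Omega^{2-\beta}\le2$.

If the conformal radius is maximal at $0$, then $\varrho_\Omega\le4d_\Omega$ by Koebe's theorem. If $\Omega$ is convex with centroid $0$, then $d_\Omega$ is at least one third of the minimal width, so $\varrho_\Omega\le\frac32d_\Omega$. In both cases \eqref{eq:geom} holds for $\beta$ above an absolute constant smaller than $2$.
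\end{proof}

\section{Domains with Two Extremals}\label{sec:two}

\begin{proof}[Proof (Theorem \ref{thm:two})]
We may assume that $\delta\le1$. Fix $p_0\in D$ and a point $z\in\partial D$ nearest to $p_0$. For $s\in[0,1)$ put
$$
 p_s=p_0+s(z-p_0),\qquad\Omega_s=D-p_s,\qquad\ell(s)=\ell_\beta(\Omega_s).
$$
Take $a$ so small that Proposition \ref{prop:types} holds and, as in the proof of Corollary \ref{cor} (i), $\ell(0)\le1$.

The map $p\mapsto|\cdot-p|^{-\beta}$ is continuous from $\overline D$ to $L^q(D)$ for $1<q<2/\beta$. By the Sobolev embedding, $\Lambda_\beta(D-p)$ is continuous and positive on $\overline D$. Therefore $\ell$ is continuous, and $\ell(s)\to\infty$ as $s\to1$. Choose an interval $I=[s_1,s_2]$ on which $|\ell-M|\le\delta$, with $\ell(s_1)=M-\delta$ and $\ell(s_2)=M+\delta$.

Let $I_{\rm in}$ and $I_{\rm out}$ be the sets of $s\in I$ for which $\Omega_s$ has an extremal of inner, respectively outer, type. By Proposition \ref{prop:types} these sets are closed and cover $I$, with $s_1\in I_{\rm in}$ and $s_2\in I_{\rm out}$. Since $I$ is connected, they have a common point $s$. The type is unchanged by a change of sign, so $\Omega_s$ has two different positive extremals.
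\end{proof}

\begin{remark}
If $D$ is the unit disk, then $\Lambda_\beta(\Omega_s)\le C$. The domain just found, with $\delta=1$, thus satisfies $(\varrho_\Omega/d_\Omega)^{2-\beta}\le C(2-\beta)^{-2}$. So condition \eqref{eq:geom} is optimal up to the value of the constant $64$.
\end{remark}

\section{Convex Domains with Many Extremals}\label{sec:many}

Fix $\beta$, $\alpha$ and $N$ as in Theorem \ref{thm:many}, and note that $\alpha<4\pi$. Put $\gamma=\beta/2\in(0,1)$ and $L=4\alpha/\pi^2$. A long piece of a domain at distance $x_1$ from the origin, with half-width $W$, behaves like an unweighted strip of half-width $W/x_1^{\gamma}$. The point of the construction is that this quotient can oscillate although $W$ is concave.

We first show that the supremum on a strip exceeds the value of the linearized problem. Comparisons of this kind were used by Ishiwata \cite{Ishiwata} in the whole plane.

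\begin{lemma}\label{lem:strip}
There is $v\in C_c^\infty\big((-\infty,0)\times(-1,1)\big)$ with $\|\nabla v\|_{L^2}=1$ and $\int(e^{\alpha v^2}-1)>L$.
\end{lemma}

\begin{proof}
Let $0\ne\varphi\in C_c^\infty(-\infty,0)$, and let $v$ be the multiple of $\varphi(\epsilon x_1)\cos(\pi x_2/2)$ with unit energy. As $\epsilon\to0$ we have $\alpha\int v^2=L-O(\epsilon^2)$ and $\int v^4\ge c\epsilon$ for some $c>0$. So $\int(\alpha v^2+\frac12\alpha^2v^4)>L$ for small $\epsilon$. We conclude by density.
\end{proof}

Let $\Sigma=\{s\in[0,1]^N:\sum s_k=1\}$. For $s\in\Sigma$ put $t_k=s_k/\max_js_j$ and $\mathcal K(s)=\{k:s_k>0\}$. Given a large number $q$, let $K_s$ be the convex hull of the origin and the points
$$
 \big(q^k,\pm t_kq^{\gamma k}\big),\qquad k=1,\dots,N .
$$
Let $h_s$ be the support function of $K_s$. Choose a nonnegative mollifier $\eta$ on the circle such that $|h_s*\eta-h_s|<q^{-2}/4$ for all $s$. Let $\Omega_s$ be the convex domain with support function $h_s*\eta+q^{-2}/2$. Its boundary is smooth with positive curvature, it depends continuously on $s$, and
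$$
 0\in K_s\subset\Omega_s\subset K_s+B_{q^{-2}} .
$$
Finally, set
$$
 I_k=\big(q^{k-1/2},q^{k+1/2}\big),\qquad e_k(u)=\int_{\{x_1\in I_k\}}|\nabla u|^2 .
$$

\begin{proposition}\label{prop:chamber}
If $q$ is large enough, then for every $s\in\Sigma$ and every $u\in\B(\Omega_s)$ with $F(u)\ge F_{\Omega_s}^{\sup}-1/q$ there is $k\in\mathcal K(s)$ with $e_k(u)\ge2/3$.
\end{proposition}

\begin{proof}
Write $S=F^{\sup}_{\Omega_s}$ and $r=1/q$. The symbol $o(1)$ refers to $q\to\infty$ and is uniform in $s$ and $u$.
\smallskip

\textit{Step 1 (lower bound).} Choose $k$ with $t_k=1$, and let $v$ be given by Lemma \ref{lem:strip}. For large $q$ the function $v\big(q^{-\gamma k}(x-(q^k,0))\big)$ is supported in the triangle with vertices $0$ and $(q^k,\pm q^{\gamma k})$. On its support $|x|^{-\beta}=(1+o(1))\,q^{-2\gamma k}$. Hence there is $c_1>0$, independent of $s$ and $q$, such that
\begin{equation}\label{eq:S}
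 S\ge L+c_1\qquad\text{for large }q .
\end{equation}

\textit{Step 2 (the width).} The function
$$
 \omega(x_1)=\sum_kt_kq^{\gamma k}\min\{1,x_1/q^k\},\qquad x_1\ge0,
$$
is concave and nondecreasing, with Lipschitz constant at most $Nq^{\gamma-1}\le1$. By concavity, $K_s\subset\{|x_2|\le\omega(x_1)\}$. So the points of $\Omega_s$ satisfy
$$
 x_1>-q^{-2},\qquad|x_2|\le W(x_1):=2q^{-2}+\omega(\max\{x_1,0\}).
$$
For $x_1\ge r/4$ we have $W(x_1)/x_1=o(1)$ and
$$
 G(x_1):=\frac{W(x_1)}{x_1^\gamma}=o(1)+\sum_kt_k\min\Big\{\Big(\frac{q^k}{x_1}\Big)^{\gamma},\Big(\frac{x_1}{q^k}\Big)^{1-\gamma}\Big\}.
$$
Consequently, on $[r/4,\infty)$,
\begin{equation}\label{eq:G}
 G\le1+o(1),\qquad\text{and}\qquad G=o(1)\ \text{ outside }\bigcup_{k\in\mathcal K(s)}\big[q^{k-1/4},q^{k+1/4}\big].
\end{equation}
The Poincar\'e inequality on vertical lines reads
\begin{equation}\label{eq:vert}
 \int u^2\,dx_2\le\frac4{\pi^2}W(x_1)^2\int u_{x_2}^2\,dx_2 .
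\end{equation}
In particular $\int_{\{x_1>r/4\}}u^2/x_1^2=o(1)$. It follows that, for every Lipschitz function $\chi=\chi(x_1)$ supported in $[r/4,\infty)$ with $0\le\chi\le1$ and $|\chi'|\le2/x_1$,
\begin{equation}\label{eq:loc}
 \int|\nabla(\chi u)|^2\le\int\chi^2|\nabla u|^2+o(1).
\end{equation}

\textit{Step 3 (only the chambers contribute).} Choose such cutoffs $\chi_k$, supported in $I_k$ and equal to $1$ on $[q^{k-1/3},q^{k+1/3}]$. We claim that
\begin{equation}\label{eq:sum}
 F(u)\le\sum_{k\in\mathcal K(s)}F(\chi_ku)+o(1).
\end{equation}
The set $\Omega_s\cap\{x_1<r/2\}$ lies in $B_r$, and every circle about $0$ of radius at least $r$ leaves $\Omega_s$. By Corollary \ref{cor:origin}, this set contributes $o(1)$ to $F(u)$.

It remains to consider the region where $x_1$ belongs to
$$
 Z=[r/2,\infty)\setminus\bigcup_{k\in\mathcal K(s)}\big[q^{k-1/3},q^{k+1/3}\big].
$$
Cover $Z$ by those intervals $[b,2b]$, with $b=2^jr/2$ and $j\ge0$, which meet it. By \eqref{eq:G}, $G=o(1)$ on each enlarged interval $[b/2,4b]$. Let $\chi$ be a cutoff as in \eqref{eq:loc}, equal to $1$ on $[b,2b]$ and supported in $[b/2,4b]$. Since $\alpha<4\pi$ and $\|\nabla(\chi u)\|_{L^2}\le1+o(1)$, we may apply \eqref{eq:AT}. Together with \eqref{eq:vert} it gives
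$$
 \int_{\{b<x_1<2b\}}\frac{e^{\alpha u^2}-1}{|x|^\beta}\le\frac{C_\alpha}{b^{2\gamma}}\int_{\{b/2<x_1<4b\}}u^2\le o(1)\int_{\{b/2<x_1<4b\}}|\nabla u|^2 .
$$
The enlarged intervals have bounded overlap, so summation proves \eqref{eq:sum}.
\smallskip

\textit{Step 4 (the energy does not split).} This is a strict subadditivity argument in the spirit of Lions \cite{Lions}. Suppose that $e_k(u)<2/3$ for all $k\in\mathcal K(s)$. By \eqref{eq:loc}, for large $q$ the numbers $E_k=\int|\nabla(\chi_ku)|^2$, $k\in\mathcal K(s)$, satisfy $E_k\le3/4$ and $\sum E_k\le1+o(1)$.

Write $\chi_ku=\sqrt{E_k}\,z_k$, where $z_k\in\B(\Omega_s)$ is supported in $\{x_1\in I_k\}$. By \eqref{eq:vert} and \eqref{eq:G}, $\alpha\int z_k^2|x|^{-\beta}\le L+o(1)$. Using \eqref{eq:series} and $S\ge L$, we obtain
$$
 F(\chi_ku)\le E_k\big[E_kS+(1-E_k)(L+o(1))\big]\le E_k\Big[\frac34S+\frac14L+o(1)\Big].
$$
Now \eqref{eq:sum} gives $S\le(1+o(1))\big(\frac34S+\frac14L\big)+o(1)$. Hence $S\le L+o(1)$, which contradicts \eqref{eq:S}.
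\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:many})]
Fix $q$ as in Proposition \ref{prop:chamber}. A sequence with $e_k\ge2/3$ cannot concentrate at $0$. By Lemma \ref{lem:closed}, every $\Omega_s$ therefore has an extremal, and the sets
$$
 C_k=\{s\in\Sigma:\ \Omega_s\text{ has an extremal }u\text{ with }e_k(u)\ge2/3\}
$$
are closed. By Proposition \ref{prop:chamber}, every $s\in\Sigma$ lies in some $C_k$ with $s_k>0$.

The lemma of Knaster, Kuratowski and Mazurkiewicz \cite{KKM} states that $N$ closed subsets of $\Sigma$ with this covering property have a common point $s$. For this $s$ there are positive extremals $u_1,\dots,u_N$ of $\Omega_s$ with $e_k(u_k)\ge2/3$. The intervals $I_k$ are disjoint and each $u_k$ has unit energy, so these $N$ functions are different.
\end{proof}

\end{document}
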